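\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\St{\mathrm{St}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\rank{\operatorname{rank}}
\def\sgn{\operatorname{sgn}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cM{{\mathcal M}}
\def\Sy{{\mathfrak S}}
\def\fa{{\mathfrak a}}
\def\ft{{\mathfrak t}}
\let\tensor=\otimes
\let\phi=\varphi

\begin{document}

\title[Maximal minors of Schur powers]{Maximal minors of Schur powers\\
in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bruns and Vasconcelos computed the ideals of maximal minors of
symmetric powers, exterior powers and tensor products of matrices over
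rings containing the rationals. We determine exactly which primes must
be invertible for their formulas to hold, for tensor products and for
every Schur functor. For symmetric powers of matrices of a fixed size
there are only finitely many exceptions. For matrices with two rows we
find all of them and compute the ideal.
\end{abstract}
\maketitle

Let $\phi:R^m\to R^n$ be a linear map over a commutative ring $R$. We
identify it with its $n\times m$ matrix and write $I(\phi)$ for the
ideal of its $n$-minors. For a partition
$\lambda=(\lambda_1,\dots,\lambda_n)$, zero parts allowed, let
$S^\lambda$ be the Schur functor of \cite{ABW}, indexed so that a row
of length $d$ gives $S^d$ and a column of length $d$ gives
$\bigwedge^d$. Put
$$
N=\rank S^\lambda(R^n),\qquad s=s(\lambda)=|\lambda|N/n.
$$
A square matrix satisfies $\det S^\lambda(\phi)=\det(\phi)^s$, and the
natural extension to arbitrary $m$ is
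\begin{equation}\label{main}
I(S^\lambda(\phi))=I(\phi)^s.
\end{equation}
Bruns and Vasconcelos \cite[Theorem 1, Remark 2(a)]{BVa} proved that
the left side is contained in the right side, that both have the same
integral closure, and that \eqref{main} holds if $\QQ\subset R$. They
obtained the same results for tensor products. They left open whether
the hypothesis $\QQ\subset R$ is needed \cite[Remark 2(b)]{BVa}, and we
know of no later work on this question.

We will replace that hypothesis by a necessary and sufficient one. Set
$$
\bar\lambda=(\lambda_1-\lambda_n,\dots,\lambda_{n-1}-\lambda_n,0),
\qquad h=\sum_{i<j}(\lambda_i-\lambda_j),
$$
and define a set of primes by
$$
\Pi(\lambda)=\begin{cases}
\emptyset&\text{if }|\bar\lambda|\le1,\\
\{p: p(p-1)<n\}&\text{if }\bar\lambda=(1,\dots,1,0),\\
\{3\}&\text{if $n=2$ and }\bar\lambda=(2,0),\\
\{p: p\le h+1\}&\text{in all other cases.}
\end{cases}
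$$

\begin{theorem}\label{primes}
Let $R$ be a commutative ring.
\begin{enumerate}
\item[(1)] Equation \eqref{main} holds for all matrices with $n$ rows
over all $R$-algebras if and only if every prime in $\Pi(\lambda)$ is a
unit in $R$. Otherwise it fails for the $n\times ns$ matrix of
indeterminates over $R$.
\item[(2)] Let $n,n'\ge2$. The equation
$I(\phi\tensor\psi)=I(\phi)^{n'}I(\psi)^n$ holds for all matrices
$\phi,\psi$ with $n,n'$ rows over all $R$-algebras if and only if
$(n+n'-1)!$ is a unit in $R$, or $n=n'=2$ and $3$ is a unit in $R$.
\end{enumerate}
\end{theorem}

For $S^d$ one has $h=d(n-1)$, and for $\bigwedge^d$ one has $h=d(n-d)$.
So each of the three equalities in \cite[Theorem 1]{BVa} has
counterexamples in every positive characteristic. The dependence on the
number of columns is the subject of Theorem \ref{size}.

We first translate \eqref{main} into a question about multilinear
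forms. Let $X$ be an $n\times m$ matrix of indeterminates with columns
$x_1,\dots,x_m$. Let $A=\bigoplus A_j$ be the algebra generated by its
maximal minors $[x_{i_1},\dots,x_{i_n}]$, each given degree $1$. Over
any coefficient ring, $A$ is the ring of invariants of the group scheme
$\SL_n$, and its basis of standard monomials extends to a basis of the
polynomial ring (De Concini and Procesi \cite{DP}; see also
\cite[Sections 4, 7]{BVe}).

Throughout, $K$ is an algebraically closed field of characteristic $p$,
$E=K^n$, $G=\SL(E)$, and $\omega:E^{\tensor n}\to K$ is the
determinant. Let $M_{n,j}$ be the space of $G$-invariant linear forms
on $E^{\tensor nj}$. It is the multilinear part of $A_j$ for $m=nj$. As
a module over the symmetric group $\Sy_{nj}$ it is generated by
$\omega^{\tensor j}$, and it is the Specht module of the rectangle
$(j^n)$. In particular $\dim M_{n,j}=\dim M_{j,n}$.

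Put $r=ns$, let $\pi:E^{\tensor|\lambda|}\to S^\lambda E$ be the
natural surjection, and set
$$
\delta=\delta_\lambda=\det\circ\,\pi^{\tensor N}\in M_{n,s}.
$$
We call $p$ \emph{good} for $\lambda$ if $\delta$ generates $M_{n,s}$,
and \emph{bad} otherwise. We call $p$ \emph{very bad} if there is no
$t\ge0$ for which $\delta\tensor\omega^{\tensor t}$ generates
$M_{n,s+t}$. Note that generation for one $t$ implies generation for
all larger $t$.

\begin{lemma}\label{reduce}
\begin{enumerate}
\item[(1)] Theorem \ref{primes}(1) is true with the set of bad primes
in place of $\Pi(\lambda)$.
\item[(2)] If $p$ is good for $\bar\lambda$, it is good for $\lambda$.
It is very bad for $\lambda$ if and only if it is very bad for
$\bar\lambda$.
\item[(3)] If $p$ is very bad for a segment
$(\lambda_i,\lambda_{i+1},\dots,\lambda_j)$, it is very bad for
$\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
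(1) The ideal $I(S^\lambda(X))$ is generated by the span $J\subset A_s$
of the elements $\delta(x_{i_1},\dots,x_{i_r})$. Over $K$, if
$\delta\tensor\omega^{\tensor t}$ generates $M_{n,s+t}$, then
substitution of columns gives $JA_t=A_{s+t}$ for all $m$. The converse
follows by taking multilinear parts for $m=n(s+t)$.

Over $\ZZ$ the group $A_s/J$ is finite, by the theorem of Bruns and
Vasconcelos. Equation \eqref{main} holds for $X$ over $R$ if and only
if $(A_s/J)\tensor R=0$, that is, all primes dividing the order of
$A_s/J$ are units in $R$. These primes are bad, and for $m=r$ every bad
prime is among them. Finally, \eqref{main} is preserved by
specialization.

(2) Up to sign and the order of the arguments,
$\delta_\lambda=\delta_{\bar\lambda}\tensor\omega^{\tensor N\lambda_n}$.

(3) We may assume that $\lambda_n=0$ and that the segment $\mu$ is
$(\lambda_1,\dots,\lambda_{n-1})$ or $(\lambda_2,\dots,\lambda_n)$. Let
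$X'$ be a generic matrix with $n-1$ rows. The map
$S^\lambda(X'\oplus1)$ is the direct sum of its components with respect
to the degree in the new basis vector. The component of degree $0$,
respectively $\lambda_1$, is $S^\mu(X')$. The ideal $I$ is
multiplicative on direct sums, and the maximal minors of all components
are $\SL_{n-1}$-invariant. Hence
$$
I(S^\lambda(X'\oplus1))\subset I(S^\mu(X'))\,I(X')^{s(\lambda)-s(\mu)}.
$$
Since $I(X'\oplus1)=I(X')$, the claim follows from the first paragraph
of the proof.
\end{proof}

Most odd primes can be handled by restriction to a cyclic group of
order $p$. The next lemma is known: it underlies the fusion categories
of Gelfand and Kazhdan \cite{GK} and Georgiev and Mathieu \cite{GM},
and the freeness of symmetric powers goes back to Almkvist and Fossum
\cite{AF}. We include a short proof.

\begin{lemma}\label{free}
Let $2\le n<p$, and let $u\in G$ be a unipotent Jordan block of size
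$n$. Every tensor power of $E$ is a direct sum $C\oplus F$ of
$G$-modules, where $C$ is a direct sum of simple modules $S^\mu E$ with
$\mu_1-\mu_n\le p-n$, and $F$ is free over the group algebra
$K\langle u\rangle$.
\end{lemma}

\begin{proof}
The modules $S^\mu E$ with $\mu_1-\mu_n\le p-n+1$ are simple
\cite[II.5.6]{Ja}. The product $S^\mu E\tensor E$ has a filtration with
factors $S^\nu E$, where $\nu$ arises from $\mu$ by adding a box. By
the linkage principle \cite[II.6]{Ja}, the factors for rows $i\ne j$
lie in different blocks unless $\mu_i-i\equiv\mu_j-j\pmod p$. So all
factors split off if $\mu_1-\mu_n\le p-n$, and those with $1<i<n$ split
off if $\mu_1-\mu_n=p-n+1$. It follows that every $S^\mu E$ with
$\mu_1-\mu_n=p-n+1$ is a summand of some
$S^{p-n+1}E\tensor E^{\tensor k}$.

By induction it now suffices to show that $S^{p-n+1}E$ is free. Write
$E=V/V'$ with $V=K\langle u\rangle$. The Koszul complex resolves
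$S^{p-n+1}E$ by the modules $\bigwedge^iV'\tensor S^{p-n+1-i}V$,
$0\le i\le p-n$. They are free, because $u$ permutes the monomials of
$S^kV$ freely for $0<k<p$. A $K\langle u\rangle$-module of finite
projective dimension is free.
\end{proof}

\begin{proposition}\label{odd}
Suppose that $\bar\lambda\ne0$.
\begin{enumerate}
\item[(1)] Every prime $p>h+1$ is good.
\item[(2)] If $\bar\lambda$ is neither $(1,0,\dots,0)$ nor
$(1,\dots,1,0)$, then every odd prime $p\le h+1$ is bad.
\end{enumerate}
\end{proposition}

\begin{proof}
Call an $\SL_2$-module \emph{small} if its weights are at most $p-2$.
By linkage, a small module $V$ is a direct sum of modules $S^j(K^2)$
with $j\le p-2$. Antisymmetrize a basis of each summand and take the
tensor product. The result is an invariant in $V^{\tensor\dim V}$ on
which the determinant has the value $\prod(j+1)!\ne0$.

Let $u\ne1$ be a unipotent element of $\SL_2$. In a free
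$K\langle u\rangle$-module the invariant vectors lie in the image of
$u-1$, so they are killed by every invariant linear form.

If $\SL_2$ acts on $E$ with weights $w_1\ge\dots\ge w_n$, then its
largest weight on $S^\lambda E$ is
\begin{equation}\label{top}
\sum_{i=1}^n\lambda_iw_i=
\sum_{i=1}^{n-1}(\lambda_i-\lambda_{i+1})(w_1+\dots+w_i).
\end{equation}
For $E=S^{n-1}(K^2)$ this number is $h$.

(1) Since $h\ge(n-1)(\lambda_1-\lambda_n)$, we have
$\lambda_1-\lambda_n+n-1\le h+1<p$. Thus $n<p$, and $S^\lambda E$ is a
simple Weyl module. The map $\pi$ has a $G$-linear section. Indeed, it
factors through the tensor product of the exterior powers given by the
columns of $\lambda$. This is a summand of $E^{\tensor|\lambda|}$ since
$n<p$, and its highest weight vector generates a copy of the Weyl
module which maps onto $S^\lambda E$.

Identify $E$ with $S^{n-1}(K^2)$, so that $u$ acts as a single Jordan
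block. The module $S^\lambda E$ is small. Using the section we obtain a
$u$-invariant vector of $E^{\tensor r}$ on which $\delta$ is nonzero.
Hence $\delta$ is nonzero on the summand $C$ of $E^{\tensor r}$ in
Lemma \ref{free}. As $C$ is semisimple, $\delta(y)\ne0$ for some
$G$-invariant tensor $y$. By the description of the invariants, applied
to $E^*$, we can take for $y$ a product of $s$ antisymmetrized bases of
$E$, placed in $s$ disjoint sets of positions. Antisymmetrizing
$\delta$ in each of these sets gives $\pm\delta(y)$ times a permutation
of $\omega^{\tensor s}$.

(2) We claim that $E$ can be made a small module for which \eqref{top}
is at least $p-1$. If $p>n$, take $S^{n-1}(K^2)$. If $p\le n$, take the
sum of $S^{p-2}(K^2)$ and a trivial module. Then all partial sums in
\eqref{top} are at least $p-2$, which suffices if
$\lambda_1-\lambda_n\ge2$. Otherwise $\bar\lambda$ is a column of
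length between $2$ and $n-2$. For $p\ge5$, \eqref{top} is then at least
$2p-6\ge p-1$. For $p=3$ we use instead the sum of $K^2\oplus K^2$ and
a trivial module, and \eqref{top} equals $2$.

Each $S^j(K^2)$ with $j<p$ is a summand of a tensor power of $K^2$. So
Lemma \ref{free} for $\SL_2$ and the Krull--Schmidt theorem give
$E^{\tensor|\lambda|}=C\oplus F$ with $C$ small and $F$ free. Since
$S^\lambda E$ is not small, $\pi(C)\ne S^\lambda E$, and $\delta$
vanishes on $C^{\tensor N}$. This submodule has a free complement in
$E^{\tensor r}$. Therefore $\delta$ and all its permutations vanish on
the $u$-invariants of $E^{\tensor r}$. The form $\omega^{\tensor s}$
does not, because $E$ is small.
\end{proof}

The functor $\bigwedge^{n-1}$ and the prime $2$ need other tools. The
first is a linear map that exists when $n+1$ is a power of $p$:
\begin{equation}\label{eta}
\eta:A_j\to{\textstyle\bigwedge^{nj}}K^m,\qquad
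\omega^{\tensor j}(x_{i_1},\dots,x_{i_{nj}})\mapsto
e_{i_1}\wedge\dots\wedge e_{i_{nj}}.
\end{equation}
To see that it is well defined, recall that $A_j$ is the quotient of
$(\bigwedge^nK^m)^{\tensor j}$ by the images of the shuffle maps
$\bigwedge^{n+l}\tensor\bigwedge^{n-l}\to\bigwedge^n\tensor\bigwedge^n$,
$1\le l\le n$, on adjacent factors \cite[II.2.16]{ABW}. Such a map
followed by exterior multiplication is $\binom{n+l}{l}$ times exterior
multiplication, and $p$ divides this coefficient.

The second is the trace of Frobenius. Let $Y$ be the Grassmannian of
$n$-dimensional quotients of $K^m$. Then $H^0(Y,\cO(j))=A_j$ for
$j\ge0$, and the canonical bundle is $\cO(-m)$. For every vector bundle
$\cM$ the trace gives a $p^{-1}$-linear map
\begin{equation}\label{trace}
\theta:H^0\bigl(Y,\mathrm{Fr}^*\cM\tensor\cO((p-1)m)\bigr)\to H^0(Y,\cM).
\end{equation}
It is natural in $\cM$ and compatible with the action of $\SL_m$, and
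it is surjective since $Y$ is Frobenius split
\cite[Sections 1.3, 2.2]{BK}. In particular it maps $A_{pj+(p-1)m}$
onto $A_j$.

The third is the following restriction on invariant forms.

\begin{lemma}\label{digits}
Let $j\ge2$ and $0\ne f\in M_{j,n}$. If all antisymmetrizations of $f$
in $j$ arguments vanish, then $n+j-1$ is a sum of at most $j-1$ powers
of $p$.
\end{lemma}

\begin{proof}
Let $W=K^j$. The form $f$ factors through the quotient of
$W^{\tensor nj}$ by the tensors antisymmetrized in $j$ positions. The
multilinear part of the Cauchy filtration \cite[III.1.4]{ABW} filters
this quotient by modules $S^\kappa W$ with $|\kappa|=nj$ and
$\kappa_j=0$. So for one such $\kappa$ the module
$(S^\kappa W)^*\tensor\det^n$ has a nonzero $\GL(W)$-invariant.

Let $P\subset\GL(W)$ be the stabilizer of a line $L$, with unipotent
radical $U\cong\Hom(W/L,L)$, and consider the $P$-module
$$
Z=S^\kappa(W/L)^*\tensor{\textstyle\bigwedge^{j-1}}\Hom(W/L,L)
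\tensor{\det}^n.
$$
By Kempf vanishing and Serre duality, the associated bundle on the
projective space $\GL(W)/P$ has cohomology only in degree $j-1$, equal
to $(S^\kappa W)^*\tensor\det^n$. Hence $H^{j-1}(P,Z)\ne0$
\cite[I.4.5]{Ja}.

The torus that scales $L$ and fixes a complement is central in $P/U$.
It has weight $n+j-1$ on $Z$ and weight $1$ on $U$, and $U$ acts
trivially on $Z$. By the Hochschild--Serre spectral sequence, the
weight $-(n+j-1)$ occurs in $H^i(U,K)$ for some $i\le j-1$. But the
algebra $H^\bullet(U,K)$ is generated by classes of degrees $1$ and $2$
whose weights have the form $-p^e$ \cite[I.4.27]{Ja}.
\end{proof}

\begin{proposition}\label{adj}
Let $n\ge2$ and $\lambda=(1,\dots,1,0)$. Then $p$ is good if
$n\le p(p-1)$, and very bad otherwise.
\end{proposition}

\begin{proof}
Here $s=n-1$. For $a_1,\dots,a_s\in\bigwedge^{n-1}E$ one has
$$
\det(v_1\wedge\dots\wedge v_s,a_1,\dots,a_s)=
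\pm\det\bigl([a_i,v_k]\bigr)_{i,k},
$$
as one checks for $v_k=e_k$. So, up to sign and order, $\delta$ is the
antisymmetrization of $\omega^{\tensor(n-1)}$ in $n-1$ arguments, one
from each factor.

We need an explicit form of the classical duality between conjugate
Specht modules. Let $W=K^j$ have basis $w_1,\dots,w_j$. Let
$T=(T_1,\dots,T_j)$ be a partition of $\{1,\dots,nj\}$ into $n$-sets.
Denote by $w_T\in W^{\tensor nj}$ the tensor with $w_i$ in the
positions $T_i$. Denote by $\omega_T\in M_{n,j}$ the product of the
determinants in the arguments $T_i$, multiplied by the sign of the
permutation obtained by listing $T_1,\dots,T_j$. Then
$\sigma\omega_T=\sgn(\sigma)\omega_{\sigma T}$. Given a linear form
$\Lambda$ on $M_{n,j}$, define $f$ on $W^{\tensor nj}$ by
$f(w_T)=\Lambda(\omega_T)$, and by $0$ on the other basis tensors.

Apply $w_i\mapsto w_i+cw_k$ to a basis tensor and evaluate $f$. For
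$l>0$ the coefficient of $c^l$ is either trivially zero, or the value
of $\Lambda$ on a shuffle sum which is alternating in $n+l$ vectors of
$E$, and hence zero. Thus $f\in M_{j,n}$. The map $\Lambda\mapsto f$ is
injective, so it is bijective by dimension. For a subgroup $\Sy'$ of
$\Sy_{nj}$ we have
\begin{equation}\label{dual}
\Lambda\Bigl(\sum_{\sigma\in\Sy'}\sgn(\sigma)\sigma\omega_T\Bigr)=
f\Bigl(\sum_{\sigma\in\Sy'}\sigma w_T\Bigr).
\end{equation}

Suppose that $n>p(p-1)$. By Lemma \ref{reduce}(3) we may assume
$n=p(p-1)+1$. Let $j=a(p-1)$ with $a$ arbitrarily large, and let $B$ be
the algebra of maximal minors of a generic $(p-1)\times j$ matrix, on
whose columns $\SL(W)$ acts. Put $b=pa+(p-1)j$, so that $(p-1)b=nj$.
By \eqref{eta} and \eqref{trace} we have equivariant surjections
$$
W^{\tensor nj}\longrightarrow B_b\overset{\theta}{\longrightarrow}B_a
\overset{\eta}{\longrightarrow}{\textstyle\bigwedge^j}W=K,
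$$
where the first substitutes columns into a product of $b$ determinants.
The $p$-th power of the composite is a nonzero element $f\in M_{j,n}$.
The symmetrization operator is zero on $(K^{p-1})^{\tensor(n-1)}$,
since every basis tensor repeats some vector at least $p$ times. Hence
the first map, and with it $f$, kills every tensor symmetrized in $n-1$
positions. By \eqref{dual} the corresponding $\Lambda\ne0$ kills all
permutations of $\delta\tensor\omega^{\tensor(j-n+1)}$. So $p$ is very
bad.

For the other direction let $y_0,\dots,y_j$ be generic vectors of $W$,
and let $z_i$ be the determinant of those different from $y_i$. The
$z_i$ are algebraically independent. A monomial $\prod z_i^{c_i}$ of
degree $n$ has degree $n-c_i$ in $y_i$. Hence, for $f\in M_{j,n}$, each
value $f(y_{i_1},\dots,y_{i_{nj}})$ is a scalar multiple of such a
monomial. Let $V(f)\subset K[z_0,\dots,z_j]_n$ be the span of these
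values. It is stable under $\GL_{j+1}$. We claim that
$$
V(f)=K[z_0,\dots,z_j]_n\qquad\text{if $f\ne0$ and $0\le n\le p(p-1)$.}
$$
This is clear for $n=0$ or $j=1$. Otherwise we use induction on $n+j$.

Assume first that $n\le j(p-1)$. Choose $T$ with $f(w_T)\ne0$, insert
$w_j$ in the positions $T_j$, and restrict the other arguments to
$\langle w_1,\dots,w_{j-1}\rangle$. This gives a nonzero
$f'\in M_{j-1,n}$. By induction, some substitution in $f'$ yields a
nonzero multiple of a monomial with all exponents $c_0,\dots,c_{j-1}$
less than $p$. The same substitution in $f$, with $y_j$ in the
positions $T_j$, shows that $\prod_{i<j}z_i^{c_i}\in V(f)$. By
$\GL_{j+1}$-stability and density, $V(f)$ contains $\prod\ell_i^{c_i}$
for all linear forms $\ell_i$ in $z_0,\dots,z_j$. In degrees less than
$p$ the powers of linear forms span all forms, so the claim follows.

Assume next that $n>j(p-1)$. Then $j<p$ and $p(j-1)<n+j-1<p^2$. By
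Lemma \ref{digits}, some antisymmetrization of $f$ in $j$ arguments is
nonzero. It is the product of a determinant and a nonzero
$f'\in M_{j,n-1}$. Hence $V(f)\supset z_iV(f')$ for all $i$, and
induction proves the claim.

Finally let $j=n-1$ and $\Lambda\ne0$. Since $z_0\cdots z_j\in V(f)$,
some substitution that uses each $y_i$ exactly $n-1$ times gives a
nonzero multiple of $z_0\cdots z_j$. It remains nonzero for
$y_0=w_1+\dots+w_j$ and $y_i=w_i$, $i\ge1$. The resulting number is the
right side of \eqref{dual}, where $\Sy'$ permutes the positions of
$y_0$ and each $T_i$ contains one of them. Thus $\Lambda$ is nonzero on
a permutation of $\delta$. As $\Lambda$ was arbitrary, $p$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}]
(1) If $|\bar\lambda|\le1$, then $\delta$ is a product of determinants,
and all primes are good. By Lemma \ref{reduce} and Propositions
\ref{odd} and \ref{adj}, only the prime $2$ remains, for
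$|\bar\lambda|\ge2$.

For $n=2$ we use Theorem \ref{size}(2),(3) below, whose proof does not
depend on Theorem \ref{primes}. It shows that $2$ is good for $(2,0)$,
where $q=2$. It also shows that $2$ is very bad for $(d,0)$ with
$d\ge3$, since then $q\ge4$ and $b_q(m)$ is unbounded.

For $n\ge3$ we show that $2$ is very bad. By Lemma \ref{reduce} it is
enough to treat $n=3$, with $\lambda=(2,0,0)$ or $\lambda=(a,b,0)$,
$b\ge1$. Proposition \ref{adj} covers $(1,1,0)$. As $n+1=4$,
\eqref{eta} gives linear forms $\eta:M_{3,j}\to K$ which are invariant
under permutations and satisfy $\eta(\omega)=1$ and
$\eta(f\tensor g)=\eta(f)\eta(g)$. So it suffices to prove
$\eta(\delta)=0$. If $a\ge2$ and $b\ge1$, the first column of $\lambda$
has length $2$ and there is a second column. The shuffle relation with
three terms between these columns makes a sum of three permutations of
$\delta$ vanish, whence $3\eta(\delta)=0$. If $\lambda=(2,0,0)$, then
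$N=6$. The Pl\"ucker relation for $6$-minors with seven terms makes a
sum of seven permutations of $\delta\tensor\delta$ vanish, whence
$7\eta(\delta)^2=0$.

(2) Put $r=nn'$, $M=M_{n,n'}$ and $M'=M_{n',n}$. As in Lemma
\ref{reduce}(1), we must decide for which $p$ the form
$$
\delta=\det(v_1\tensor v'_1,\dots,v_r\tensor v'_r)\in M\tensor M'
$$
generates $M\tensor M'$ over $\Sy_r\times\Sy_r$. The diagonal subgroup
acts on $\delta$ by the sign. Regard $\delta$ as a nonzero map
$(M')^*\to M$ between spaces of equal dimension. Its image is a
submodule, and the module it generates is
$\{a\circ\delta:a\in K\Sy_r\}$. So $\delta$ generates if and only if it
is bijective and $K\Sy_r\to\End(M)$ is onto. By Burnside's theorem this
happens if and only if $M$ is simple.

The hook lengths of the rectangle take the values $1,\dots,n+n'-1$. If
$p>n+n'-1$, then $M$ lies in a block of defect zero and is simple. If
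$p\le n+n'-1$, some box has hook length $p$, and both its row and its
column contain a hook length prime to $p$. For odd $p$ this implies
that the Specht module is reducible, by Lyle \cite{Ly} and Fayers
\cite{Fa}. For $p=2$, James and Mathas \cite{JM} proved that $(2,2)$ is
the only partition with a repeated row and a repeated column whose
Specht module is simple.
\end{proof}

\begin{remark}
(a) For $p>n$, the proof of Proposition \ref{odd} amounts to asking
whether $\delta$ survives in the Verlinde category. Symmetric and
exterior powers in that category are studied by Etingof, Ostrik and
Venkatesh \cite{EOV}.

(b) If \eqref{main} fails for a generic matrix, it also fails for every
generic matrix with more columns, as one sees by setting the new
columns to zero. So for each $p\in\Pi(\lambda)$ there is a least $m$
for which it fails in characteristic $p$, and $m\le ns$. We determine
this number for symmetric powers with $n=2$. For $n\ge3$ we do not know
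it in general.
\end{remark}

Although the set of bad primes for $S^d$ grows with $d$, the
counterexamples need more and more columns. To describe the case $n=2$,
let $q=p^e$ with $e\ge0$. For a matrix $\phi$ with two rows let
$\ft_q(\phi)$ be the ideal generated by the entries of the middle row
of $S^{2q-2}(\phi)$, the row that belongs to $(e_1e_2)^{q-1}$. Thus
$\ft_1(\phi)=R$. For $q\ge p$ put
$$
b_q(m)=\begin{cases}
m(q-2)/2&\text{if $m$ is even,}\\
(m-1)(q-2)/2+q/p-1&\text{if $m$ is odd.}
\end{cases}
$$

We recall some facts about $G=\SL_2$; see \cite[II.7.2, II.E]{Ja} and
\cite[Section 3]{BEO}. A module is \emph{tilting} if it is a direct sum
of summands of tensor powers of $E$. Tilting modules have no nontrivial
extensions by one another. Let $T(k)$ be the indecomposable one of
highest weight $k$, and $\chi_k$ the character of $S^kE$. The Steinberg
module $\St_q=S^{q-1}E$ is simple, self-dual and tilting.
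\begin{itemize}
\item[(i)] If all weights of $V$ are less than $pq$, then
$\St_q\tensor V$ is tilting, by the tensor product theorems of
Steinberg and Donkin. So exact sequences of such modules split after
tensoring with $\St_q$. Since $\St_q$ is a summand of
$\St_q^{\tensor3}$, the modules $V$ with $\St_q\tensor V$ tilting are
closed under tensor products.
\item[(ii)] If $k\ge pq-1$, then $T(k)$ is a summand of
$\St_{pq}\tensor E^{\tensor(k-pq+1)}$, and $\chi_{pq-1}$ divides its
character. If $k<pq-1$ and $k\ne q-1$, then $T(k)$ and $\St_q$ lie in
different blocks.
\item[(iii)] Put $l=pq-2$. The character ring modulo $\chi_{l+1}$ has
the basis $\chi_0,\dots,\chi_l$, with
$$
\chi_i\chi_k=\chi_{|i-k|}+\chi_{|i-k|+2}+\dots+
\chi_{\min(i+k,\,2l-i-k)}.
$$
By (ii), the multiplicity of $\St_q$ as a summand of a tilting module
is the coefficient of $\chi_{q-1}$ in its character in this ring.
\end{itemize}
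We borrow the method of splitting maps by tensoring with $\St_q$ from
Benson, Etingof and Ostrik \cite{BEO} and Coulembier \cite{Co2}. The
ideals $\ft_q$ are the counterparts of the tensor ideals of tilting
modules classified in \cite{Co1}.

\begin{theorem}\label{size}
Let $d\ge1$ and $s=\binom{n+d-1}{n}$.
\begin{enumerate}
\item[(1)] For all $m,n$ there is a number $d_0$ such that
$I(S^d(\phi))=I(\phi)^s$ for all $d\ge d_0$ and all $n\times m$
matrices over all commutative rings.
\item[(2)] Let $n=2$, let $R$ have characteristic $p$, and let $q$ be
the power of $p$ with $q\le d+1<pq$. Then
$$
I(S^d(\phi))=\ft_q(\phi)\,I(\phi)^{s-q+1}.
$$
\item[(3)] Let $X$ be a generic $2\times m$ matrix in characteristic
$p$, $m\ge2$. Let $q\ge p$ be a power of $p$, and $j\ge q-1$. Then
$\ft_q(X)I(X)^{j-q+1}=I(X)^j$ if and only if $j>b_q(m)$.
\end{enumerate}
In particular, with $q$ as in \textup{(2)} and $X$ as in \textup{(3)},
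$I(S^d(X))\ne I(X)^s$ if and only if $p\le d+1$ and
$\binom{d+1}2\le b_q(m)$.
\end{theorem}

\begin{proof}
Let $n\ge2$, let $\ell$ be a vector, and let the $g_i$ and $f_k$ be
products of $d-1$ and $d$ vectors respectively, with as many $g_i$ as
the rank of $S^{d-1}E$. Then
\begin{equation}\label{star}
\det(\ell g_1,\ell g_2,\dots,f_1,f_2,\dots)=
\pm\det(g_1,g_2,\dots)\det(\bar f_1,\bar f_2,\dots).
\end{equation}
The last determinant is taken in $S^d(E/\ell)$, with the volume form
$[\ell,\dots]$ on $E/\ell$. By invariance it suffices to check this for
$\ell=e_1$, where the matrix is block triangular. The identity holds
over $\ZZ$.

(1) We work over $\ZZ$, assume $m\ge n$, and use induction on $n$, the
case $n=1$ being trivial. Let $J_d\subset A$ be the span of the maximal
minors of $S^d(X)$. Put $t_i=\binom{n+i-2}{n-1}$, so that
$s=t_1+\dots+t_d$. By \eqref{star} and the formula for square matrices,
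$J_i\supset J_{i-1}\Delta^{t_i}$ for every maximal minor $\Delta$ of
$X$. For large $i$ the induction hypothesis gives more, namely
$J_i\supset J_{i-1}\Sigma_i$, where $\Sigma_i$ is the span of the
products of $t_i$ minors with a common column.

Let $x$ and $x'$ be two columns of $\Delta$. For every minor $\Delta'$,
a Pl\"ucker relation expresses $\Delta\Delta'$ as a signed sum of
products of a minor containing $x$ and a minor containing $x'$. Hence
$\Delta^{t_i}A_{t_{i-1}}\subset\Sigma_i\Sigma_{i-1}$.

Let $c=\binom mn$, $D=\{d-1,d-3,\dots,d-2c-1\}$, and
$t=\sum_{i\in D}t_i$. For large $d$ we obtain
$$
J_d\supset A_t\prod_{1\le i\le d,\ i\notin D}\Delta_i^{t_i}
$$
for all choices of minors $\Delta_i$. Since $t/t_d$ tends to $c+1$, we
may also assume $t\ge ct_d$. Then every product of at least $t$ minors
contains some minor at least $t_d$ times. So from any product of $s$
minors we can remove suitable powers $\Delta_i^{t_i}$, $i\notin D$, one
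after another. Thus $J_d=A_s$.

(2) It suffices to treat a generic matrix over $K$. Let
$\tau_q:S^{2q-2}E\to K$ be the coefficient of $(e_1e_2)^{q-1}$. It is
invariant since the ideal $(e_1^q,e_2^q)$ is $G$-stable. It induces a
nondegenerate form $\beta$ on $\St_q\tensor\St_q$ and an element of
$M_{2,q-1}$, again denoted by $\tau_q$. Let $\fa_q\subset A$ be the
ideal generated by the values of $\tau_q$ on columns. These values are
the generators of $\ft_q(X)$.

The covariants $E^m\to S^kE$ are generated over $A$ by the products of
$k$ columns; this is the description of the invariants of $m+1$
vectors. Hence $\fa_q$ consists of all $\tau_q\circ g$ with
$g:E^m\to S^{2q-2}E$ a covariant, and equally of all $\beta\circ g$
with $g:E^m\to\St_q\tensor\St_q$ a covariant. Every invariant of a
module $\St_q\tensor V$ is an image of the canonical invariant of
$\St_q\tensor\St_q^*$. Therefore:
\begin{itemize}
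\item[$(*)$] $\fa_q$ consists of the images of invariant vectors under
$G$-maps $\St_q\tensor V\to K[X]$, and it is enough to take
$V=\St_q^*$.
\end{itemize}
Since $d\ge q-1$, the form $\delta$ factors through
$\St_q\tensor E^{\tensor(r-q+1)}$. So $\delta\in\fa_q$ by $(*)$, and
the left side in (2) is contained in the right side.

For the converse let $D^kE\subset E^{\tensor k}$ be the span of the
tensors $\ell^{\tensor k}$; it is dual to $S^kE$. Define
$$
\rho_k:D^kE\tensor E^{\tensor k}\to D^kE\tensor S^kE\to K,\qquad
\ell^{\tensor k}\tensor v_1\tensor\dots\tensor v_k\mapsto
\prod_i[\ell,v_i].
$$
Apply \eqref{star} repeatedly to the forms
$f_k\ell_{k+1}\cdots\ell_d$, $0\le k\le d$, where $f_k$ is a product of
$k$ vectors. This shows that, after a permutation, $\delta$ restricts
to $\pm\rho_1\tensor\dots\tensor\rho_d$ on the submodule
$\bigotimes_k(D^kE\tensor E^{\tensor k})$ of $E^{\tensor r}$.

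Both maps that make up $\rho_k$ become split surjections after
tensoring with $\St_q$. For the first this is (i). The second is the
evaluation map, which splits after tensoring with $S^kE$, and hence
after tensoring with any summand of $S^kE\tensor D^kE\tensor\St_q$.
This module is tilting by (i), and it has the summand $\St_q$ by (iii),
since $k\le pq-2$.

It follows that $1_{\St_q}\tensor\delta$ is a split surjection. By
adjunction $\beta$ factors through $\delta$. Therefore
$\tau_q\tensor\omega^{\tensor(s-q+1)}=\delta\circ\gamma$ for some
$\gamma\in\End_G(E^{\tensor r})$. By \cite{DP}, $\gamma$ is a linear
combination of permutations, and the opposite inclusion follows.

(3) As $A$ is generated in degree $1$, we have to show that the top
degree of $A/\fa_q$ is $b_q=b_q(m)$. Note that $b_{pq}=pb_q+(p-1)m$.

We first show that $A/\fa_q$ is nonzero in degree $b_q$. This is clear
for $m=2$ and for $q=2$. If $q=p$ is odd, take
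$$
g=\prod_{i\le m/2}[x_{2i-1},x_{2i}]^{p-2}.
$$
Since $S^{p-2}E$ is simple and self-dual of dimension prime to $p$,
$g$ spans a direct summand of the $G$-module $K[X]$. So
$g\notin(u-1)K[X]$ for a unipotent $u\ne1$. On the other hand $\St_p$
is free over $K\langle u\rangle$, and $(*)$ gives
$\fa_p\subset(u-1)K[X]$.

To pass from $q\ge p$ to $pq$, for $m\ge3$, it is enough to see that
the surjection $\theta:A_{b_{pq}}\to A_{b_q}$ maps $\fa_{pq}$ into
$\fa_q$. Let $\mathcal E$ be the tautological quotient bundle on $Y$,
and $\cM_q=S^{2q-2}\mathcal E\tensor\cO(1-q)$. The matrices of rank
less than $2$ have codimension at least $2$, so the sections of
$\cM_q(j)$ are covariants. Thus $(\fa_q)_j$ is the image of
$H^0(Y,\cM_q(j))$ under $\tau_q:\cM_q\to\cO$. The Cartier operator of
the plane is a $\GL_2$-map from $S^{2pq-2}E$ to the Frobenius twist of
$S^{2q-2}E$ tensored with $\det^{p-1}$. It sends
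$e_1^{pi+p-1}e_2^{pk+p-1}$ to $e_1^ie_2^k$ and all other monomials to
$0$. Consequently $\tau_{pq}:\cM_{pq}\to\cO$ factors through
$\mathrm{Fr}^*\tau_q:\mathrm{Fr}^*\cM_q\to\cO$. The assertion now
follows from the naturality of \eqref{trace} for the map
$\cM_q(b_q)\to\cO(b_q)$.

For the upper bound let $q\ge1$ and $l=pq-2$. Suppose that $A/\fa_{pq}$
is nonzero in the multidegree $(a_1,\dots,a_m)$ with respect to the
columns, and let $\sum a_i=2j$. We must show $j\le b_{pq}$. By
evaluation at $x=e_1$ one checks that
$$
\tau_{pq}(x^{l+1}v_1\cdots v_{l+1})=\prod_i[x,v_i].
$$
Hence $a_i\le l$ for all $i$, which settles the case of even $m$.

Let $m$ be odd, and let $V\cong\bigotimes S^{a_i}E$ be the component of
$K[X]$ of our multidegree. Choose an invariant $g\in V$ outside
$\fa_{pq}$. We may assume $g\in\fa_q$: this is automatic for $q=1$, and
if it fails, then $j\le b_q\le b_{pq}$ by induction. By $(*)$, $g$ is
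the partial trace of a $G$-map $\St_q\to\St_q\tensor V$. The target is
tilting by (i). By (ii) the map has components only in summands
$\St_q$ and $T(k)$ with $k\ge pq-1$, and by (ii) and $(*)$ the latter
contribute elements of $\fa_{pq}$. So $\St_q$ is a summand of
$\St_q\tensor V$.

In the ring of (iii) we have $\chi_l\chi_k=\chi_{l-k}$. As $m$ is odd,
the character of $\St_q\tensor V$ is
$\chi_l\chi_{q-1}\prod\chi_{l-a_i}$. Therefore $\chi_{l-q+1}$ occurs in
$\chi_{q-1}\prod\chi_{l-a_i}$, and
$$
l-q+1\le q-1+ml-2j.
$$
This is the inequality $j\le b_{pq}$.
\end{proof}

We close with some examples. For $n=2$ the following table gives the
least $m$ for which $I(S^d(X))\ne I(X)^s$ in characteristic $p$. A dash
means that equality holds for all $m$.
$$
\begin{array}{c|cccccc}
d&2&3&4&5&6&7\\ \hline
p=2&-&6&10&15&21&10\\
p=3&6&12&20&30&42&56\\
p=5&-&-&8&10&14&20\\
p=7&-&-&-&-&10&12
\end{array}
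$$
The counterexample for $d=2$ can be checked by hand. Write $[ik]$ for
$[x_i,x_k]$. The $3$-minor of $S^2(X)$ on the columns $x_1x_2$,
$x_3x_4$, $x_5x_6$ is, up to sign,
$$
[14][36][52]+[23][45][61].
$$
Assign to each product $[i_1i_2][i_3i_4][i_5i_6]$ of multidegree
$(1,\dots,1)$ the sign of the permutation $(i_1,\dots,i_6)$. The
Pl\"ucker relations receive the value $\pm3$, so in characteristic $3$
this defines a linear form. It vanishes on the minor above and on all
its permutations, and it has the value $1$ on $[12][34][56]$. Hence
$[12][34][56]$ lies in $I(X)^3$ but not in $I(S^2(X))$.

\end{document}
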